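\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cI{{\mathcal I}}\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}\def\ft{{\mathfrak t}}
\def\DA{{\rm A}}\def\DB{{\rm B}}\def\DC{{\rm C}}\def\DD{{\rm D}}
\def\DE{{\rm E}}\def\DF{{\rm F}}\def\DG{{\rm G}}
\def\rr{{\rm r}}\def\hh{{\rm h}}\def\dd{{\rm d}}\def\HH{{\rm H}}
\DeclareMathOperator{\rk}{rk}
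\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{The rank splitting conjecture for uniform flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz, Occhetta and Sol\'a Conde conjectured that a uniform principal $G$-bundle on a rational homogeneous manifold $X$ of Picard number one is diagonalizable if the rank of $G$ is smaller than the ranks of the universal flag bundles of $X$. We prove this for every $X$ when $G$ is classical or of type $\DG_2$. For the other four exceptional groups we prove it outside an explicit finite list of manifolds. The bound on the rank is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on $\P^n$ is uniform if it has the same splitting type on every line. A uniform bundle of rank less than $n$ is a sum of line bundles, and in rank $n$ the only other examples are the twists of the tangent and cotangent bundles \cite{Sa,EHS}. Splitting theorems of this kind are now available on the other rational homogeneous manifolds of Picard number one, see \cite{DFG,FLL}. On $\P^n$, Du, Gao and Zhang \cite{DGZ} have recently proved Ellia's conjecture, in which the hypothesis bounds the multiplicities of the splitting type instead of the rank.

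Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS1,MOS2} extended the question to principal bundles with simple structure group $G$, or equivalently to $G/B$-bundles $\pi:Y\to X$. The role of the sums of line bundles is played by the \emph{diagonalizable} bundles, whose structure group reduces to a torus. Write $\rr(\pi)$ and $\hh(\pi)$ for the rank and the Coxeter number of $G$. Let $X$ be given by a Dynkin diagram with one marked node. Each connected component of the complement of that node defines a \emph{universal} flag bundle on $X$, which is uniform and not diagonalizable. Let $\rr(X)$ and $\hh(X)$ be the least rank and the least Coxeter number of these components.

\begin{conjecture}[{\cite[Conjecture 1.1]{MOS2}}]\label{conj}
Let $X$ be a rational homogeneous manifold of Picard number one under a simple group $\ol G$. A $G/B$-bundle $\pi:Y\to X$, uniform on the $\ol G$-isotropic lines, is diagonalizable in each of the following cases:
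\[
(\hh)\quad \hh(\pi)<\hh(X);\qquad\qquad (\rr)\quad \rr(\pi)<\rr(X).
\]
\end{conjecture}

The main theorem of \cite{MOS2} is $(\hh)$ for classical $G$ and $\ol G$. That paper also proves $(\rr)$ for $G$ of type $\DA$. The proofs show that every morphism from the variety of lines through a point to a quotient of $G$ is constant, and this approach was developed further in \cite{MOS3,HLL}. It cannot give $(\rr)$, because in that range such morphisms do exist \cite[Remark 6.5 and Example 6.6]{MOS2}. The gap is large. On the Lagrangian Grassmannian $\DC_n(n)$, for example, $(\hh)$ covers orthogonal and symplectic groups of rank up to about $n/2$, while $(\rr)$ asks for rank up to $n-2$.

In this paper we prove $(\rr)$ \emph{for every group $G$ of classical type and every $X$, classical or exceptional} (Theorem \ref{thm:main}). The universal bundles show that the bound is optimal on each $X$. We also prove $(\rr)$ for $G$ of type $\DG_2$, and for $G$ of type $\DF_4$, $\DE_6$, $\DE_7$, $\DE_8$ outside a finite list of manifolds $X$ (Theorem \ref{thm:exc}). In particular, $(\rr)$ holds for all $G$ when $\rk\ol G\geq 30$. We do not settle the pairs in that list.

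The main step uses the cohomology of the whole flag manifold of $\ol G$, and not only that of the lines through a point. We evaluate characteristic classes at a common zero of the Weyl invariants of low degree. This produces a $\Q$-vector space of dimension at most $\rk G$ which contains a copy of the root lattice of a universal bundle. Lifting relations between Chern classes to polynomial identities goes back to \cite{EHS}, and the passage from invariants to Cartan subalgebras is in the spirit of Adams and Mahmud \cite{AM}. The zero sets involved are those of Springer's theory \cite{Sp}. For classical $G$ this argument leaves only the case $X=\DA_n(1)=\P^n$ with $G$ of type $\DB$, $\DC$ or $\DD$. There, and only there, we use the preprint \cite{DGZ}, together with a vanishing argument for the splitting types that it does not cover.

Section \ref{sec:prelim} fixes the notation and recalls a criterion for diagonalizability. In Section \ref{sec:cohom} we construct the points at which classes are evaluated, and in Section \ref{sec:red} we deduce the bound on the rank. Section \ref{sec:proj} deals with the projective space. The main theorem is proved in Section \ref{sec:main}, and the exceptional groups are discussed in Section \ref{sec:exc}.

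\section{Setup and preliminaries}\label{sec:prelim}

\subsection{Flag bundles and isotropic lines}
We work over $\C$. Let $G$ be a simple group of adjoint type, with maximal torus and Borel subgroup $T\subset B$, Weyl group $W$, Coxeter number $\hh(G)$ and Lie algebras $\ft\subset\fg$. A $G/B$-bundle $\pi$ on a simply connected base is associated with a principal $G$-bundle $E$ \cite[Section 2.1]{MOS2}. It is \emph{diagonalizable} if $E$ reduces to $T$.

The corresponding objects for the simply connected simple group $\ol G$ carry a bar, and $\ol\cD$ is its Dynkin diagram. We write $X=\ol G/\ol P=\ol\cD(j)$, where $j$ is the marked node. We call the connected components of $\ol\cD\setminus\{j\}$ the \emph{Levi components} of $X$, and denote by $\ol W_X$ the Weyl group of $\ol P$. Every bundle on $\P^1$ is diagonalizable \cite{Gr}, so we assume $\rk\ol G\geq2$.

Let $\rho:\ol G/\ol B\to X$ be the projection, and let $\Gamma_i$ denote a fiber of the elementary contraction of $\ol G/\ol B$ at the node $i$. The curves $\Gamma_i$ with $i\ne j$ are contracted by $\rho$. The images of the curves $\Gamma_j$ are the \emph{isotropic lines}, and they have degree one with respect to the ample generator $\cO(1)$ of the Picard group. We denote their family by
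\[
\cM\stackrel{p}{\longleftarrow}\cU\stackrel{q}{\longrightarrow}X,
\]
and set $\cM_x:=q^{-1}(x)$. The map $\rho$ factors through $q$.

\subsection{Uniformity}
By \cite{Gr}, the restriction of $E$ to an isotropic line $\ell$ is induced from $\cO_\ell(1)$ by a unique dominant cocharacter $\lambda$ of $T$, which is the tag of \cite{MOS2}. The bundle is \emph{uniform} if $\lambda$ does not depend on $\ell$. Assume this, and let $\fg=\bigoplus_k\fg_k$ be the grading defined by $\lambda$, so that
\[
\ad E|_\ell\cong\bigoplus_k\fg_k\otimes\cO_\ell(k).
\]
Let $P\supset L$ be the parabolic and Levi subgroups with Lie algebras $\bigoplus_{k\geq0}\fg_k$ and $\fg_0$. By base change, the summands of nonnegative degree form a subbundle of $q^*\ad E$. Its fibers are parabolic subalgebras, so it defines a reduction of $q^*E$ to $P$, the \emph{canonical reduction}. Over each $x\in X$ we obtain a morphism
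\[
\varphi_x:\cM_x\longrightarrow G/P.
\]

\subsection{A criterion for diagonalizability}
The following is a form of \cite[Proposition 2.7]{MOS2}. We include a proof for convenience.

\begin{proposition}\label{prop:crit}
If $\pi$ is uniform and every $\varphi_x$ is constant, then $\pi$ is diagonalizable.
\end{proposition}

\begin{proof}
The canonical reduction descends to a $P$-bundle $E_P$ on $X$. Let $E_L$ be the associated $L$-bundle. Since $\lambda$ is central in $L$, we may twist $E_L$ by $\lambda(\cO(-1))$. The result is an $L$-bundle $F$ which is trivial on every isotropic line.

Let $V$ be a faithful representation of $L$. The vector bundle $\rho^*F(V)$ is trivial on all the curves $\Gamma_i$. A Bott--Samelson resolution of $\ol G/\ol B$ is a tower of $\P^1$-bundles with sections, whose fibers are sent to such curves. By induction along the tower, the pullback of $F(V)$ to it is trivial. Hence $F(V)$ is trivial, and so is $F$, because ${\rm GL}(V)/L$ is affine.

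Thus $E_L$ is induced from $\cO(1)$ by $\lambda$. The obstructions to reducing $E_P$ to $L$ lie in the groups $\fg_k\otimes\HH^1(X,\cO(k))$, $k>0$, which vanish. So $E$ reduces to $T$.
\end{proof}

We will also need the usual Grauert--M\"ulich computation.

\begin{lemma}\label{lem:hor}
Let $X$ be $\DA_n(1)$ or $\DD_n(1)$. Then the restriction of $T_{\cU/X}$ to a fiber of $p$ is a sum of copies of $\cO(-1)$, and $\varphi_x$ is tangent to the homogeneous distribution on $G/P$ defined by $\fg_{-1}$.
\end{lemma}

\begin{proof}
Let $V_1\subset V_2\subset V\otimes\cO$ be the tautological flag on $\cU$. Then $T_{\cU/X}$ is $\Hom(V_2/V_1,V/V_2)$ in the first case and $\Hom(V_2/V_1,V_2^\perp/V_2)$ in the second. This gives the first claim. On a fiber of $p$, the differentials of the maps $\varphi_x$ form a homomorphism from $T_{\cU/X}$ to $\bigoplus_{k>0}\fg_{-k}\otimes\cO(-k)$. Its components with $k\geq2$ are zero.
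\end{proof}

\section{Cohomology of flag manifolds and zeros of invariants}\label{sec:cohom}

The algebra $\C[\ol\ft]^{\ol W}$ is freely generated by homogeneous \emph{basic invariants}, and the largest of their degrees is the Coxeter number \cite[Chapter 3]{Hu}. Let $\cI\subset\C[\ol\ft]$ be the ideal they generate. By Borel's theorem \cite{Bo},
\[
\HH^\bullet(\ol G/\ol B,\C)\cong\C[\ol\ft]/\cI,
\]
and $\rho^*\HH^\bullet(X,\C)$ is the image of $\C[\ol\ft]^{\ol W_X}$. We choose the signs so that a weight $\chi$ has degree $\langle\chi,\alpha_i^\vee\rangle$ on $\Gamma_i$. Let $\Lambda$ be the $\Q$-vector space spanned by the weights of $\ol G$.

\begin{definition}
Let $d_1\leq\dots\leq d_n$ be the degrees of the basic invariants of $\ol W$. We set $\dd(X):=d_{n-1}$, see Table \ref{tab:d}. We denote by $\Sigma\subset\ol\ft$ the common zero set of the basic invariants of degree less than $\dd(X)$.
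\end{definition}

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$\ol\cD$&$\DA_n$&$\DB_n,\DC_n$&$\DD_n$&$\DE_6$&$\DE_7$&$\DE_8$&$\DF_4$&$\DG_2$\\\hline
$\dd(X)$&$n$&$2n-2$&$2n-4$&$9$&$14$&$24$&$8$&$2$\\\hline
\end{tabular}
\caption{The second largest degree}\label{tab:d}
\end{table}

\begin{lemma}\label{lem:point}
For every proper subspace $\Lambda'\subsetneq\Lambda$ there is a point $z\in\Sigma$ such that the evaluation map $\Lambda'\to\C$, $\chi\mapsto\chi(z)$, is injective.
\end{lemma}

\begin{proof}
It suffices to find $z\in\Sigma$ whose annihilator $N\subset\Lambda$ has dimension at most one. Indeed, $\ol W$ preserves $\Sigma$ and acts irreducibly on $\Lambda$, so some conjugate of $N$ then meets $\Lambda'$ trivially. In the classical types we use the standard coordinates, and fix a transcendental number $b$.

\emph{Type $\DA_n$.} Let the coordinates of $z$ be the roots of $y^{n+1}+y+b$. The elementary symmetric functions of degree less than $n$ vanish, so $z\in\Sigma$. The polynomial $y^{n+1}+y$ has simple critical points with distinct critical values. Hence the Galois group over $\ol\Q(b)$ is transitive and generated by transpositions, so it is $\ol W$. It preserves $N\neq\Lambda$, and therefore $N=0$.

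\emph{Types $\DB_n$, $\DC_n$.} Let $z_1^2,\dots,z_n^2$ be the roots of $y^n+y+b$. Again $z\in\Sigma$. The monodromy around $b=0$ changes the sign of exactly one $z_i$. The Galois group is transitive on the $z_i^2$, so it contains all changes of sign. Thus $N$ is spanned by coordinate functions. As no $z_i$ is zero, $N=0$.

\emph{Type $\DD_n$.} Take $z=(z_1,\dots,z_{n-1},0)$, with $(z_1,\dots,z_{n-1})$ as in type $\DB_{n-1}$. The product of the coordinates vanishes, and so do the elementary symmetric functions of the $z_i^2$ of degree at most $n-3$. So $z\in\Sigma$, and $\dim N=1$.

\emph{Exceptional types.} Let $k=9,18,30,12,6$ for $\DE_6,\DE_7,\DE_8,\DF_4,\DG_2$ respectively. In each case $k$ is a degree and $k\geq\dd(X)$. Choose $z\neq0$ at which all the basic invariants vanish except the one of degree $k$. Then $z\in\Sigma$. If $\zeta$ is a primitive $k$-th root of unity, the invariants take the same values at $z$ and $\zeta z$, so $\zeta z\in\ol Wz$. Hence $\{\chi(z)\mid\chi\in\Lambda\}$ is a nonzero vector space over $\Q(\zeta)$. Its dimension over $\Q$ is at least $6,6,8,4,2$ respectively, and so $\dim N\leq1$.
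\end{proof}

\section{Parabolic reductions over flag manifolds}\label{sec:red}

The next statement does not require uniformity.

\begin{proposition}\label{prop:rank}
Let $E$ be a principal $G$-bundle on $X$, with $\hh(G)\leq\dd(X)$. Suppose that $\rho^*E$ has a reduction to a parabolic subgroup $P\supset B$. Let $\xi$ be a character of $P$, and let $\ol\xi\in\Lambda$ be the class of the associated line bundle on $\ol G/\ol B$. If $\ol\xi\cdot\Gamma_i\neq0$ for a node $i$ of a Levi component $\cD'$ of $X$, then
\[
\rk G\geq\rk\cD'.
\]
\end{proposition}

\begin{proof}
Let $W_P$ be the Weyl group of $P$. The characteristic classes of the reduction give a graded homomorphism $\C[\ft]^{W_P}\to\C[\ol\ft]/\cI$, which sends $\C[\ft]^W$ into $\rho^*\HH^\bullet(X,\C)$. Its source is a polynomial algebra, so it lifts to a graded homomorphism
\[
\Psi:\C[\ft]^{W_P}\longrightarrow\C[\ol\ft].
\]
Since $\cI$ contains no nonzero linear form, $\Psi(\xi)=\ol\xi$. The map $\ft\to\ft/W_P$ is surjective, so for each $z\in\ol\ft$ we may choose $c_z\in\ft$ with
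\[
\Psi(g)(z)=g(c_z)\quad\text{for all }g\in\C[\ft]^{W_P}.
\]

Let $f$ be a basic invariant of $W$, of degree $e\leq\hh(G)\leq\dd(X)$. Its class comes from $X$, so
\[
\Psi(f)=F+\sum_k a_k\ol f_k.
\]
Here $F$ is $\ol W_X$-invariant, the $\ol f_k$ are the basic invariants of $\ol W$ of degree at most $e$, and $a_k$ is homogeneous of degree $e-\deg\ol f_k$. The summands with $\deg\ol f_k<e$ vanish on $\Sigma$. The other ones are $\ol W$-invariant, because their coefficients are constant. Hence $f(c_{wz})=f(c_z)$ for all $z\in\Sigma$ and $w\in\ol W_X$. The basic invariants separate the orbits of $W$, so
\begin{equation}\label{eq:orbit}
c_{wz}\in Wc_z\qquad\text{for all }z\in\Sigma,\ w\in\ol W_X.
\end{equation}

Let $\Lambda'\subsetneq\Lambda$ be the span of the roots of $\cD'$, and choose $z\in\Sigma$ as in Lemma \ref{lem:point}. Let $R\subset\C$ be the $\Q$-vector space spanned by the numbers $\chi(c_z)$, for $\chi$ a character of $T$. Then $\dim_\Q R\leq\rk G$. By \eqref{eq:orbit}, for every $w\in\ol W_X$ there is $u\in W$ such that
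\[
(w^{-1}\ol\xi)(z)=\ol\xi(wz)=\xi(c_{wz})=(u^{-1}\xi)(c_z)\in R.
\]
So evaluation at $z$ maps the span of the orbit $\ol W_X\ol\xi$ into $R$. This span contains $\ol\xi-s_i\ol\xi=(\ol\xi\cdot\Gamma_i)\alpha_i$, where $s_i$ is the reflection in the simple root $\alpha_i$. Hence it contains the orbit $\ol W_X\alpha_i$, which spans $\Lambda'$ because $\cD'$ is connected. Therefore $\Lambda'$ injects into $R$.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $G$ and $\ol G$ be of any type. If $\pi$ is uniform, $\rr(\pi)<\rr(X)$ and $\hh(\pi)\leq\dd(X)$, then $\pi$ is diagonalizable.
\end{corollary}

\begin{proof}
Pull the canonical reduction back to $\ol G/\ol B$, and take a character $\xi$ that defines an ample line bundle on $G/P$. By Proposition \ref{prop:rank}, $\ol\xi\cdot\Gamma_i=0$ for all $i\neq j$. So $\ol\xi$ is numerically trivial on $\rho^{-1}(x)$, and the composition $\rho^{-1}(x)\to\cM_x\to G/P$ is constant. Now apply Proposition \ref{prop:crit}.
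\end{proof}

\begin{remark}
Applied inside a fiber of $\rho$, the same evaluation recovers the main theorem of \cite{MOS2}, with no assumption on the types. Suppose $\hh(G)<\hh(\cD')$, and construct $\Psi$ on the flag manifold of $\cD'$, over which $\rho^*E$ is trivial. Let $z\neq0$ be a common zero of the basic invariants of $\cD'$ of degree less than $\hh(\cD')$. Every $\Psi(f)$ lies in the ideal of these invariants, so $c_z=0$ and $\ol\xi(z)=0$. The same holds at all conjugates of $z$, which span the Cartan subalgebra of $\cD'$. Thus $\ol\xi\cdot\Gamma_i=0$ for all $i\in\cD'$.
\end{remark}

\begin{remark}\label{rem:needed}
The hypothesis $\hh(G)\leq\dd(X)$ cannot be removed from Proposition \ref{prop:rank}. Let $X=\DA_n(1)$. By \cite[Example 6.6]{MOS2}, the dual projective space $\DA_n(n)$ has a nonconstant morphism to a smooth quadric of dimension $3\lfloor n/2\rfloor+1$. This defines a parabolic reduction over $\ol G/\ol B$ of the trivial bundle of an orthogonal group of rank about $3n/4$, and the reduction is not constant on the fibers of $\rho$.
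\end{remark}

\section{Orthogonal and symplectic bundles on the projective space}\label{sec:proj}

In this section $X=\DA_n(1)=\P^n$ with $n\geq3$, so that $\cM$ is the Grassmannian of lines and $\cM_x\cong\P^{n-1}$. For a uniform vector bundle $\cE$, let $F^k\subset q^*\cE$ be the subbundle that restricts on each line to the sum of the summands of degree at least $k$. We will use two known results.

\begin{theorem}[Du--Gao--Zhang, {\cite[Theorem 1.1]{DGZ}}]\label{thm:DGZ}
Let $\cE$ be a uniform vector bundle on $\P^n$, $n\geq3$. If every degree in its splitting type has multiplicity at most $n-2$, then $\cE$ is a sum of line bundles.
\end{theorem}

A globally generated bundle $\cG$ is \emph{$k$-ample} if the morphism defined by the tautological line bundle on its Grothendieck projectivization has fibers of dimension at most $k$. For $k=0$ this means ample.

\begin{theorem}[Le Potier \cite{LP} for $k=0$; Sommese {\cite[\S1]{So}}]\label{thm:van}
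Let $\cG$ be a globally generated $k$-ample bundle of rank $m$ on a projective manifold $Z$. Then $\HH^i(Z,\omega_Z\otimes\cG)=0$ for $i\geq m+k$. Equivalently, $\HH^i(Z,\cG^\vee)=0$ for $i\leq\dim Z-m-k$.
\end{theorem}

\subsection{Bundles on the space of lines through a point}

The first lemma is a variant of an argument of Tango \cite{Ta}.

\begin{lemma}\label{lem:tango}
Let $F\subset V\otimes\cO$ be a subbundle of rank $m\geq1$ of a trivial bundle on $\P^{n-1}$. Suppose that its projectivized fibers sweep out a variety of dimension $\delta\leq n-2$ in the projective space of lines in $V$. Then $F$ is constant.
\end{lemma}

\begin{proof}
On the bundle of lines in $F$, the powers of the hyperplane class with exponent greater than $\delta$ vanish. So the Segre class $c(F)^{-1}$ has degree at most $\delta-m+1$, while $c(F)$ has degree at most $m$. Their product is $1$ in $\Z[t]/(t^n)$, and the sum of their degrees is less than $n$. Hence $c(F)=1$. In particular $c_1(F)=0$, and the map to the Grassmannian is constant.
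\end{proof}

\begin{lemma}\label{lem:H12}
Let $\cG$ be a globally generated bundle of rank $m$ on $\P^{n-1}$, with $2m\leq n-2$. Then $\HH^1(\cG^\vee)=\HH^2(\cG^\vee)=0$.
\end{lemma}

\begin{proof}
Let $k$ be the largest integer with $c_k(\cG)\neq0$. Since $c_{k+1}(\cG)=0$, a general set of $m-k$ sections is independent at every point. We get a sequence of vector bundles
\[
0\to\cO^{m-k}\to\cG\to\cG'\to0 .
\]
If $k=0$ we are done. Otherwise $\cG'$ is globally generated of rank $k$, and $c_k(\cG')\neq0$. A fiber of the morphism defined by its tautological line bundle embeds in $\P^{n-1}$, and $\cG'$ has a trivial quotient of rank one on it. So $c_k(\cG')$ vanishes on that fiber, which therefore has dimension less than $k$. Thus $\cG'$ is $(k-1)$-ample. Theorem \ref{thm:van} gives $\HH^i(\cG'^\vee)=0$ for $i\leq n-2k$, and in particular for $i\leq 2$. The claim follows from the dual sequence.
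\end{proof}

\subsection{Splitting types with a large central multiplicity}

\begin{proposition}\label{prop:key}
Let $\cE$ be uniform of type $\cO(1)^m\oplus\cO^b\oplus\cO(-1)^m$, with $0<2m\leq n-2$. Then for any two lines $\ell_0,\ell$ through a point $x$ we have
\[
F^1_{(x,\ell_0)}\subset F^0_{(x,\ell)}\quad\text{in }\cE_x.
\]
\end{proposition}

\begin{proof}
On $\cU$, let $H$ be the pullback of the hyperplane class of $\P^n$, let $\sigma$ be the pullback of the Pl\"ucker class, and put $\eta:=\sigma-H$. Omitting pullbacks, we write
\[
F^1=A(H),\qquad q^*\cE/F^0=C(-H),
\]
where $A$ and $C$ are bundles of rank $m$ on $\cM$. On each $\cM_x$ the bundles $A^\vee$ and $C$ are globally generated, and both $\sigma$ and $\eta$ restrict to the hyperplane class. The relative canonical class of $p$ is $\sigma-2H$. Hence
\[
p_*q^*\cE(-1)=A,\qquad R^1p_*q^*\cE(-1)=C(-\sigma),
\]
compatibly with base change.

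Fix $\ell_0$, and consider the $\P^{n-1}$-bundle $\tau:Z:=q^{-1}(\ell_0)\to\ell_0$. A section of $\cE(-1)|_{\ell_0}$ pulls back to $Z$ and projects to a section of $C(-2H)$. The values at $x$ of the sections of $\cE(-1)|_{\ell_0}$ span the twist of $F^1_{(x,\ell_0)}$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\HH^0(Z,C(-2H))=0.
\end{equation}

\emph{Step 1: an exact sequence on $\ell_0$.} Let
\[
\widetilde Z:=Z\times_\cM\cU=\{(x,\ell,y)\mid x\in\ell_0,\ x,y\in\ell\},
\]
with projections $f:\widetilde Z\to Z$ and $g:\widetilde Z\to\P^n$, $g(x,\ell,y)=y$. This is the blowup of $\ell_0\times\P^n$ along the curve $\{x=y\}$, which has codimension $n$. Its exceptional divisor $D$ is the zero locus of $x\wedge y$, so $f^*\cO(\eta)=g^*\cO(1)(-D)$. Set
\[
\cF_k:=g^*\cE(-1)\otimes f^*\cO(-k\eta)=g^*\cE(-1-k)\otimes\cO(kD).
\]
For $0\leq k\leq n-1$, the derived direct image of $\cO(kD)$ on $\ell_0\times\P^n$ is the structure sheaf. Therefore
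\[
R^i(\tau f)_*\cF_k=\HH^i(\P^n,\cE(-1-k))\otimes\cO_{\ell_0}.
\]
The Leray spectral sequence of $\tau\circ f$ has two rows, and it yields exact sequences
\begin{equation}\label{eq:les}
\begin{split}
R^{i+1}\tau_*A(-k\eta)&\to\HH^{i+1}(\P^n,\cE(-1-k))\otimes\cO_{\ell_0}\\
&\to R^i\tau_*C(-\sigma-k\eta)\to R^{i+2}\tau_*A(-k\eta).
\end{split}
\end{equation}

\emph{Step 2: vanishing on the fibers.} Let $1\leq k\leq n-2$. On $\cM_x$, the bundle $A(-k)$ is the dual of an ample bundle, and $C(-1-k)=\omega\otimes C(n-1-k)$ with $C(n-1-k)$ ample. By Theorem \ref{thm:van} and base change,
\[
R^i\tau_*A(-k\eta)=0\ \text{ for }i\leq n-1-m,\qquad R^i\tau_*C(-\sigma-k\eta)=0\ \text{ for }i\geq m.
\]
If $i\leq m-1$, then $i+2\leq m+1\leq n-1-m$, so the outer terms of \eqref{eq:les} vanish. Thus $R^i\tau_*C(-\sigma-k\eta)$ is a trivial bundle, possibly zero, for every $i$. For $k=i=0$ the outer terms vanish by Lemma \ref{lem:H12}, so $\tau_*C(-\sigma)$ is trivial as well. Since $\cO_{\ell_0}(-1)$ has no cohomology, we conclude that
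\begin{equation}\label{eq:van}
\HH^k(Z,C(-\sigma-H-k\eta))=0\qquad\text{for }0\leq k\leq n-2.
\end{equation}

\emph{Step 3: a Koszul complex.} The linear equations of $\ell_0$ give $n-1$ sections of $\cO_Z(\eta)$. They cut out transversally the curve $\Gamma=\{(x,\ell_0)\mid x\in\ell_0\}$. The Koszul complex gives a resolution of $\cI_\Gamma\otimes C(-2H)$ whose $k$-th term, for $0\leq k\leq n-2$, is a sum of copies of
\[
C(-2H-(k+1)\eta)=C(-\sigma-H-k\eta).
\]
By \eqref{eq:van}, $\HH^0(Z,\cI_\Gamma\otimes C(-2H))=0$. Moreover $C(-2H)|_\Gamma\cong\cO(-2)^m$ has no sections. This proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:selfdual}
Let $\cE$ be a uniform vector bundle on $\P^n$ of rank $N\leq2n-3$, with a nondegenerate symmetric or skew-symmetric form $\cE\otimes\cE\to\cO(e)$. Then $\cE$ is a sum of line bundles.
\end{proposition}

\begin{proof}
We use induction on $N$. Let $m_i$ be the multiplicity of the degree $i$ in the splitting type, so that $m_i=m_{e-i}$. By Theorem \ref{thm:DGZ} we may assume that $m_i\geq n-1$ for some $i$. Then $e=2i$, because $N<2(n-1)$. After a twist, $e=i=0$ and
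\[
2\sum_{i>0}m_i\leq n-2.
\]
A bundle that is trivial on every line is trivial \cite[I, Theorem 3.2.1]{OSS}, so we may assume that the largest degree $k$ is positive. We claim that $F^k$ is constant on each $\cM_x$.

Suppose $k\geq2$. By the first assertion of Lemma \ref{lem:hor}, $F^k\otimes T_{\cU/X}$ is a sum of copies of $\cO(k-1)$ on every line. So the second fundamental form $F^k\otimes T_{\cU/X}\to q^*\cE/F^k$ takes values in $F^{k-1}/F^k$. By generic smoothness, the projectivized fibers of $F^k|_{\cM_x}$ sweep out a variety of dimension at most $m_k+m_{k-1}-1\leq n-2$, and Lemma \ref{lem:tango} applies.

Suppose $k=1$. Then $F^0=(F^1)^\perp$. By Proposition \ref{prop:key}, the fibers of $F^1|_{\cM_x}$ span an isotropic subspace of $\cE_x$. Its dimension is at most $N/2<n-1$, and Lemma \ref{lem:tango} applies again.

By the claim, $F^k=q^*F$ for an isotropic subbundle $F\subset\cE$. The bundle $F(-k)$ is trivial on every line, hence trivial. The bundle $F^\perp/F$ is uniform and inherits a nondegenerate form, so it splits by induction. Finally $\cE/F^\perp\cong F^\vee$. Since $\HH^1(\P^n,\cO(t))=0$ for all $t$, the bundle $\cE$ is the direct sum of these three pieces.
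\end{proof}

\section{Splitting conjecture $(\rr)$ for groups of classical type}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a rational homogeneous manifold of Picard number one under a simple group $\ol G$ of any type, and let $G$ be a simple group of classical type. Every $G/B$-bundle $\pi:Y\to X$ which is uniform on the $\ol G$-isotropic lines and satisfies $\rr(\pi)<\rr(X)$ is diagonalizable.
\end{theorem}

\begin{proof}
Since $G$ is classical, $\hh(\pi)\leq2\rr(\pi)\leq2\rr(X)-2$. Let $n=\rk\ol G$.

If $\ol G$ is not of type $\DA$, then $\rr(X)\leq n-1$, and Table \ref{tab:d} gives $\hh(\pi)\leq 2n-4\leq\dd(X)$. If $X=\DA_n(j)$ with $1<j<n$, there are two Levi components, of total rank $n-1$, so $\hh(\pi)\leq n-3<\dd(X)$. In both cases Corollary \ref{cor:rank} applies.

We are left with $X=\DA_n(1)\cong\DA_n(n)$ and $\rr(\pi)\leq n-2$. If $G$ is of type $\DA$, then $\hh(\pi)\leq n-1$, and Corollary \ref{cor:rank} applies once more. Otherwise $G\subset{\rm PGL}_N$ is a projective orthogonal or symplectic group, with $N\leq2\rr(\pi)+1\leq2n-3$. The Brauer group of $\P^n$ is trivial, so the associated $\P^{N-1}$-bundle is the projectivization of a vector bundle $\cE$. The reduction to $G$ gives a nondegenerate symmetric or skew-symmetric form on $\cE$, with values in a line bundle. The splitting type of $\cE$ on a line is determined by $\lambda$ and $c_1(\cE)$, so $\cE$ is uniform.

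By Proposition \ref{prop:selfdual}, $\cE$ is a sum of line bundles. Hence the filtration $F^\bullet$ is pulled back from $X$. The canonical reduction is given by the stabilizer of this filtration, so every $\varphi_x$ is constant. We conclude by Proposition \ref{prop:crit}.
\end{proof}

\section{Some remarks on the exceptional groups}\label{sec:exc}

\begin{theorem}\label{thm:exc}
Conjecture \ref{conj}~$(\rr)$ holds for every $X$ if $G$ is of type $\DG_2$. If $G$ is of type $\DF_4$, $\DE_6$, $\DE_7$ or $\DE_8$, it holds for every $X$ that does not appear, up to an automorphism of its diagram, in the corresponding row of Table \ref{tab:open}.
\end{theorem}

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}\hline
$G$&$X$ (with $j\in\{1,n\}$)\\\hline
$\DF_4$&$\DA_n(1)$, $6\leq n\leq11$;\quad $\DA_{11}(6)$;\quad $\DE_6(1)$;\quad $\DE_6(2)$;\\
&$\DB_n(j),\DC_n(j)$, $n=6$;\quad $\DD_n(j)$, $n=6,7$\\\hline
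$\DE_6$&$\DA_n(1)$, $8\leq n\leq11$\\\hline
$\DE_7$&$\DA_n(1)$, $9\leq n\leq17$;\quad $\DA_{17}(9)$;\\
&$\DB_n(j),\DC_n(j)$, $n=9$;\quad $\DD_n(j)$, $n=9,10$\\\hline
$\DE_8$&$\DA_n(1)$, $10\leq n\leq29$;\quad $\DA_n(k)$, $19\leq 2k-1\leq n\leq29$;\\
&$\DB_n(j),\DC_n(j)$, $10\leq n\leq15$;\quad $\DD_n(j)$, $10\leq n\leq16$\\\hline
\end{tabular}
\caption{The pairs not settled in this paper}\label{tab:open}
\end{table}

\begin{proof}
By Corollary \ref{cor:rank}, we need only consider the pairs with $\rk G<\rr(X)$ and $\dd(X)<\hh(G)$. The Coxeter numbers of $\DF_4,\DE_6,\DE_7,\DE_8$ are $12,12,18,30$. Comparing them with Table \ref{tab:d} gives exactly the pairs in Table \ref{tab:open}.

For $\DG_2$, whose Coxeter number is $6$, the remaining manifolds are $\DA_4(1)$, $\DA_5(1)$ and $\DD_4(1)$. For these, $\cM_x$ is $\P^3$, $\P^4$ or a quadric of dimension four. So a nonconstant $\varphi_x$ would be finite, with image of dimension at least three. By Lemma \ref{lem:hor}, this image is tangent to the distribution defined by $\fg_{-1}$. We have $\dim\fg_{-1}\leq2$, unless $\lambda$ is the fundamental coweight of the long simple root. In that case the distribution is the contact structure of the five-dimensional adjoint variety, whose integral submanifolds have dimension at most two. Hence $\varphi_x$ is constant, and Proposition \ref{prop:crit} applies.
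\end{proof}

The only pairs $(G,X)$ for which $(\rr)$ is not proved above are those of Table \ref{tab:open}. Remark \ref{rem:needed} suggests that they require a use of uniformity that goes beyond the existence of the canonical reduction, as was the case in Section \ref{sec:proj}.

\begin{problem}
Decide Conjecture \ref{conj}~$(\rr)$ for the pairs in Table \ref{tab:open}. In particular, is every uniform principal $\DE_8$-bundle on $\P^{10}$ diagonalizable?
\end{problem}

\end{document}
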